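\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Short-period universality in ratchets: the exact optimal waveform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unique, system-independent force waveform is proved to maximize the current of overdamped Brownian ratchets in the limit of short period. It is optimal among all bounded zero-mean forces, it is found explicitly, and it is the same for temporal and spatial forces. At fixed peak-to-peak amplitude it is dichotomous, with duty cycle $(1-1/\sqrt7)/2$. At fixed peak amplitude it is not dichotomous, and contains a smooth arc generated by a cycloid. When the forward bound on the temporal force exceeds twice the backward bound, the same waveform is \emph{exactly} optimal on a whole interval of finite periods, for every nonconstant smooth symmetric potential in one dimension and every positive temperature.
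\end{abstract}

\maketitle

Symmetry decides whether a force of zero mean can produce directed transport \cite{Flach,Reimann}. It does not decide which force produces the most. Chac\'on conjectured that one waveform is best for all ratchets \cite{C07}. He then argued that, among biharmonic forces, the best temporal and spatial waveforms coincide and have amplitude ratio $2:1$ \cite{C10}. Chac\'on and Mart\'inez later proposed a dichotomous waveform with duty cycle $1/3$ as the exact universal one \cite{CM}, and these rules remain in use \cite{MC}. They rest on measures of symmetry breaking and impulse, and are not derived from an equation of motion. Simulations by Quintero, Alvarez-Nodarse and Cuesta show that at finite frequency the best biharmonic ratio varies with the amplitude \cite{QAC}, so unrestricted universality is not to be expected. The closest optimization over all waveforms is that of Lade \cite{Lade}. He showed that an optimal adiabatic drive can be taken dichotomous, with a duty cycle that depends on the system. He left fast driving open, and suggested that the optimal potential is close to a sawtooth. Is there a regime in which one waveform is provably best for every system? If so, what is it, and is it the same in time and in space?

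This Letter answers these questions for short periods. Let $\mathcal W(a,b)$, with $a,b>0$, be the set of measurable $1$-periodic functions $f$ with zero mean and $-b\le f\le a$. Write $\av{\cdot}$ for the mean over a period, and $\partial^{-1}w$ for the zero-mean primitive of $w-\av w$. Define
\begin{equation}
X=-\partial^{-1}f,\qquad Y=\partial^{-1}X,\qquad K[f]=\av{YX^2},\qquad Q[f]=\av{Y^2}.
\end{equation}
It is shown below that, to leading order, the current is the fourth power of the period times $K$ times a constant of the system. This holds whether $f$ is the temporal or the spatial force, provided that the other one is symmetric. The fourth-power law for fast driving is known from Reimann's formal one-dimensional expansions at fixed waveform \cite{Reimann}. A cubic functional of the same form also occurs in perturbative work on ratchet potentials \cite{BN}. What is new here is the global maximization of $K$, together with error bounds that are uniform over all waveforms and so transfer the optimum to the true current.

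The optimal waveform depends on $r=b/a$. For $0\le\xi\le1$, as long as $\nu>0$, put
\begin{gather}
3\nu=1-\frac{\xi(1+\xi)^2}{1+r},\qquad P=1+2\xi+3\nu,\qquad I_n=\int_0^\xi\frac{dz}{(z^2+\nu)^n},\label{nu}\\
E(\xi)=(2r-1)(1+r)+(3\nu-2r)\xi+(1-3r)\xi^2+3\xi^3-\tfrac13P^2(\xi^2+\nu)^2I_3 .\label{E}
\end{gather}
Let $r_c$ be the unique $r>3$ for which $E(1)=0$. Its value is about $10.4$. Rounded values in this Letter are for illustration and are not used in the proofs.

\medskip\noindent\textbf{Theorem 1.} \emph{Up to translation, $K$ has a unique maximizer $f_*$ on $\mathcal W(a,b)$. Write $K_*=K[f_*]$.}

\emph{(i) If $r\le1/2$, then $f_*=a$ on an interval of length $b/(a+b)$, and $f_*=-b$ elsewhere.}

\emph{(ii) If $1/2<r<r_c$, let $\xi\in(0,1)$ be the unique root of $E$, and put $\Lambda=P(\xi^2+\nu)/6$ and $\Theta=r+1-\xi+2\Lambda I_2$. Then $f_*(\tau)$ is even. On $[0,1/2]$ it equals $a$ for a time $r/(2\Theta)$, then $-b$ for a time $(1-\xi)/(2\Theta)$, and then follows the arc}
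\begin{equation}
f_*=-\frac{b\,(z^2+\nu)^2}{2\Lambda},\qquad \tau=\frac12-\frac{\Lambda}{\Theta}\int_0^z\frac{dz'}{(z'^2+\nu)^2},\qquad \xi\ge z\ge0 .\label{arc}
\end{equation}
\emph{The maximum is $K_*=\Lambda b^3/(80\,\Theta^4)$.}

\emph{(iii) If $r\ge r_c$, then $f_*$ is given by the formulas of (ii) with $b=r_ca$ and $\xi=1$.}

\emph{(iv) Among zero-mean functions of peak-to-peak amplitude at most $1$, the unique maximizer is that of (i) with $b=1-a=(1-1/\sqrt7)/2$.}
\medskip

Consider first the dichotomous force that equals $a$ on an interval of length $p$ and $-ap/(1-p)$ elsewhere. On each piece $X$ is uniformly distributed on $[-ap/2,ap/2]$. The mean of $Y$ at given $X$ is a constant plus $(1-2p)X^2/(2ap)$. Since $K$ is the covariance of $Y$ and $X^2$,
\begin{equation}
K=a^3p^3(1-2p)/360 .\label{dich}
\end{equation}
Thus $\sup K>0$. A maximizer exists, because $\mathcal W(a,b)$ is weak-$*$ compact and weak-$*$ convergence of $f$ implies uniform convergence of $X$ and $Y$. Let $f$ be any maximizer and put $\mu=\av{X^2}$. The proof determines $f$ from Pontryagin's first-order conditions \cite{Pont} and one global comparison.

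The first variation is $\delta K=\av{\psi\,\delta f}$, where $\psi$ is periodic and
\begin{equation}
\psi''=X^2+\mu-2Yf .\label{psi}
\end{equation}
The right-hand side has zero mean because $\av{Yf}=\mu$. By convexity of $\mathcal W(a,b)$, the force $f$ maximizes the linear functional $\av{\psi\,\cdot}$. Hence, for a suitable additive constant in $\psi$, one has $f=a$ where $\psi>0$ and $f=-b$ where $\psi<0$. Then $f\psi=\max(a\psi,-b\psi)$ has derivative $f\psi'$ almost everywhere. Multiplying (\ref{psi}) by $X$ and integrating gives
\begin{equation}
\psi'X+f\psi=\lambda+Y(X^2+\mu),\qquad \lambda=5K_*>0 .\label{first}
\end{equation}
The value of $\lambda$ follows by averaging, since $\av{\psi'X}=\av{f\psi}=-\av{Y\psi''}=3K_*$. Almost everywhere on $\{\psi=0\}$ one has $\psi'=\psi''=0$, and therefore
\begin{equation}
Y=-\frac{\lambda}{X^2+\mu},\qquad f=-s(X),\qquad s(X)\equiv\frac{(X^2+\mu)^2}{2\lambda}\le b .\label{sing}
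\end{equation}
The first relation is the equation of a cycloid, up to a change of scale. Call a component of $\{\psi>0\}$ a \emph{pulse}. Outside the pulses $f<0$, so $X$ is strictly increasing there.

On every pulse $X$ changes sign. Otherwise, reversing time if necessary, $X>0$ inside it. Somewhere in the pulse $\psi''<0$, so $Y>0$ there by (\ref{psi}). Then $Y>0$ also at its right end. At that end the left side of (\ref{first}) is nonpositive and the right side is positive, a contradiction.

So on a pulse $X$ falls from some $v>0$ to some $-v'<0$, and $Y=M-X^2/(2a)$ for a constant $M$. By (\ref{psi}) and (\ref{first}),
\begin{equation}
a^2\psi=a(\lambda+\mu M)+c_1X-(aM-\mu/2)X^2+X^4/6
\end{equation}
for some $c_1$, and $\lambda+\mu M>0$. Put $\Sigma=v^2-vv'+v'^2$. The mean of $Y$ over the pulse is $\bar Y=M-\Sigma/(6a)$. Eliminating $c_1$ from the two end conditions $\psi=0$ gives
\begin{equation}
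a(\lambda+\mu M)=vv'\,(aM-\mu/2-\Sigma/6).\label{top}
\end{equation}
It follows that $\bar Y>0$ and $\bar Y(vv'-\mu)=\lambda+\mu(vv'/2+\Sigma/6)/a>\lambda$. A pulse of length $\ell_i=(v+v')/a$ therefore satisfies
\begin{equation}
a^2\ell_i^2/4>\mu,\qquad \bar Y_i>\frac{\lambda}{a^2\ell_i^2/4-\mu}.\label{height}
\end{equation}
In particular, there are finitely many pulses.

The key step is that \emph{there is exactly one pulse}. There is at least one, since $f$ has zero mean. Suppose there are $n\ge2$, with union $J$ of length $\ell$, and put $\alpha=a^2\ell^2/16$. The function $t\mapsto t/(a^2t^2/4-\mu)$ is convex for $t>2\sqrt\mu/a$. By (\ref{height}) and Jensen's inequality, $\alpha>\mu$ and
\begin{equation}
\av{Y1_J}=\sum_i\ell_i\bar Y_i>\frac{\lambda\ell}{a^2\ell^2/(4n^2)-\mu}\ge\frac{\lambda\ell}{\alpha-\mu}.
\end{equation}
On the other hand, $\av{Y1_J}=-\av{X\Psi}$ with $\Psi=\partial^{-1}1_J$. The slopes of $\Psi$ are $1-\ell$ and $-\ell$. Its values thus have density at least $1/h$ throughout its range, where $h=\ell(1-\ell)$. So the range has length $d\le h$, and measuring from its midpoint gives
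\[
\av{\Psi^2}\le\frac{d^3}{12h}+\Big(1-\frac dh\Big)\frac{d^2}{4}\le\frac{h^2}{12}.
\]
By the Cauchy--Schwarz inequality and maximization over $\mu$,
\begin{equation}
\lambda<(1-\ell)\sqrt{\mu/12}\,(\alpha-\mu)\le\frac{(1-\ell)\,\alpha^{3/2}}{9}=\frac{a^3\ell^3(1-\ell)}{576}.\label{upper}
\end{equation}
Zero mean also implies $a\ell\le b(1-\ell)$, so the dichotomous force with $p=\ell/2$ is admissible. Equation (\ref{dich}) then gives $\lambda=5K_*\ge a^3\ell^3(1-\ell)/576$, which contradicts (\ref{upper}).

Call the complement of the pulse the \emph{valley}. There $\psi\le0$, and $X$ rises from $-v'$ to $v$. Every zero of $\psi$ inside the valley has $\psi'=0$, and hence $Y=-\lambda/(X^2+\mu)$. Suppose that an interval on which $\psi<0$ starts at such a zero, at $X=u$. On it, (\ref{psi}) gives
\begin{equation}
6b^2\psi=z^2(z^2+4uz-3\sigma),\qquad z=X-u,\qquad \sigma=\frac{2b\lambda}{u^2+\mu}-(u^2+\mu).\label{neg}
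\end{equation}
Here $\sigma\ge0$, that is, $|u|\le u_b$, where $s(u_b)=b$. If $u\ge0$, then $u<u_b$. The next zero of (\ref{neg}) is simple, so it must be the end of the valley. Hence
\begin{equation}
v=-u+\sqrt{4u^2+3\sigma}\ge|u|,\qquad v^2+2uv+3\mu=\frac{6b\lambda}{u^2+\mu},\label{v}
\end{equation}
and continuity of $Y$ at the pulse gives
\begin{equation}
M=G(u)\equiv\frac{v^2}{2a}+\frac{v^2-u^2}{2b}-\frac{\lambda}{u^2+\mu}=\frac{v^2}{2a}+\frac{2v^2-2uv-3u^2-3\mu}{6b}.\label{G}
\end{equation}
By (\ref{v}), $v$ decreases to $u_b$ as $u$ increases from $0$ to $u_b$. The last form of (\ref{G}) then shows that $G$ is strictly decreasing on $[0,u_b]$. The first form shows that $G(-u)>G(u)$ for $0<u\le u_b$.

It follows that \emph{$f$ is symmetric about the centre of the pulse}. If $\psi$ has no zero inside the valley, then $f=-b$ throughout it, and the claim is clear. Otherwise $\psi$ vanishes between any two such zeros, by the preceding paragraph. The closure of these zeros is then an interval $-u'\le X\le u$, with $u+u'\ge0$. On the right there are two alternatives:
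\begin{itemize}
\item $u<v$ and $M=G(u)$;
\item $u=v\le u_b$ and $M=G_0(v)\equiv v^2/(2a)-\lambda/(v^2+\mu)$.
\end{itemize}
The function $G_0$ is strictly increasing, and $G_0(u_b)=G(u_b)$. The same alternatives hold on the left for $(u',v')$, with the same $M$. If $u<0$, then $u'\ge|u|$. The left side would give $M\le G(|u|)<G(u)$, which is impossible. So $u\ge0$, and likewise $u'\ge0$. The monotonicity of $G$ and $G_0$ now forces $u=u'$ and $v=v'$. Three cases remain.

\emph{Case A: no zero inside the valley.} The force is dichotomous, with $p=b/(a+b)$ and $v=ap/2$. Direct integration gives $\mu=v^2/3$, $\lambda=(1-2p)v^3/9$ and $\min Y=-(1+p)v/12$. At the minimum of $Y$, Eq.~(\ref{first}) reads $-b\psi=v^3(1-3p)/12$. This must be positive, so $r<1/2$.

\emph{Case B: $0\le u<v$.} Put $\xi=u/v$ and $\nu=\mu/v^2$. Inserting (\ref{v}) and (\ref{G}) into (\ref{top}) gives the first relation in (\ref{nu}), and (\ref{v}) gives $b\lambda/v^4=\Lambda$. Measure time in units of $v/b$ and $Y$ in units of $v^2/b$. Half a period consists of the following three pieces, the last one governed by (\ref{sing}):
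\[
\begin{array}{lll}
\text{piece}&\text{duration}&6\int Y\\ \hline
f=a&r&r(2+2r-2\xi-3\xi^2-3\nu)\\
f=-b&1-\xi&-(1-\xi)(\xi+2\xi^2+3\nu)\\
f=-s(X)\quad&2\Lambda I_2\quad&-12\Lambda^2I_3 .
\end{array}
\]
The last column sums to $E(\xi)$, so $\av Y=0$ means $E(\xi)=0$. The durations sum to $\Theta$, so $v/b=1/(2\Theta)$. This gives (\ref{arc}) and the stated value of $K_*=\lambda/5$.

The function $E$ is strictly decreasing. Since $\nu'<0$ and $3\nu\le1$, the derivative of the terms of (\ref{E}) other than the last is less than $1+2\xi+9\xi^2\le4+8\xi$. The last term is $-\frac13(P^2/\sqrt\nu)\,S(\xi/\sqrt\nu)$, where $S(\zeta)=(1+\zeta^2)^2\int_0^\zeta(1+z^2)^{-3}dz$. The usual reduction formula shows that this integral is at least $\zeta/[4(1+\zeta^2)^2]$, whence $S'\ge1$. Moreover,
\[
P\,\frac{d}{d\xi}\ln\frac{P^2}{\sqrt\nu}=4+\nu'\Big(6-\frac{P}{2\nu}\Big)\ge4-(1-\xi^2)(1+3\xi)>0 .
\]
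The last term therefore decreases at a rate of at least $P^2/(3\nu)\ge4(1+2\xi)$, which proves the claim. Since $E(0)=(2r-1)(1+r)$, Case B requires $r\ge1/2$. It determines $\xi$ uniquely, and $\xi=0$ exactly when $r=1/2$.

\emph{Case C: $u=v$.} Now (\ref{top}) gives $2a\lambda=(v^2+\mu)(v^2/3-\mu)$. Put $\tilde r=s(v)/a=(1+\nu)/(1/3-\nu)$, so that $\tilde r\le r$. The formulas of Case B then hold with $\xi=1$ and with $b$ replaced by $\tilde ra$. In terms of $\nu$,
\[
E(1)=3\tilde r^2\big[\,1/3+\nu-(1/3-\nu)^2(1+\nu)^2I_3\,\big].
\]
Since $(1+\nu)^2/(z^2+\nu)^3$ decreases with $\nu$ for $z\le1$, the bracket increases strictly from $-\infty$ to $2/3$ on $0<\nu<1/3$. So $r_c$ is well defined, and Case C requires $\tilde r=r_c\le r$. For $r\ge r_c$ one has $E(1)\ge0$, which excludes Case B.

For each $r$, only one candidate is left. Since a maximizer exists, (i)--(iii) follow.

For (iv), a maximizer exists as before and lies in some $\mathcal W(a,b)$ with $a+b=1$. The larger class is convex and contains $\tilde f=1_J-\ell$, where $J$ is the pulse. With $\psi_\pm=\max(\pm\psi,0)$,
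\begin{equation}
0\ge\av{\psi(\tilde f-f)}=(b-\ell)\big(\av{\psi_+}-\av{\psi_-}\big).\label{pp}
\end{equation}
Suppose $r>1/2$. Then $a\ell<b(1-\ell)$, so $\ell<b$. In Case C, $\psi_-=0$, which contradicts (\ref{pp}). In Case B, $6a^2\psi=(v^2-X^2)(\kappa v^2-X^2)$ on the pulse. Matching $\psi'$ with (\ref{neg}) gives $\kappa=1+(1-\xi)^2(1+\xi)/r$. Integration yields
\[
\frac{\av{\psi_+}}{\av{\psi_-}}=\frac{r^3(5\kappa-1)}{(1-\xi)^4(1+3\xi/2)}>5r^2>1,
\]
again contradicting (\ref{pp}). Hence $r\le1/2$, and (\ref{dich}) gives $K=b^3(1-b)^3(1-2b)/360$. This is largest only at $1-2b=1/\sqrt7$, which does satisfy $r<1/2$. Theorem 1 is proved.

Consider now a \emph{temporal} force of period $T$ in the Langevin equation
\begin{equation}
dx=[\,g(x)+f(t/T)\,e\,]\,dt+\sqrt{2D}\,dW,\qquad g=-\nabla U .\label{sde}
\end{equation}
Here $U$ is smooth and periodic in any number of dimensions, $e$ is a unit vector, $W$ is a standard Brownian motion, and $D>0$ is the temperature. This includes several particles with smooth interactions on a ring. The current is $V[f]=\lim_{t\to\infty}\mathbb E[e\cdot x(t)]/t$. Below, $c$ denotes positive constants independent of $f$ and $T$.

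\medskip\noindent\textbf{Theorem 2.} \emph{There are constants $C,C'$, depending only on $U$, $e$ and $D$, such that for $T\le1$ and $f,\tilde f\in\mathcal W(a,b)$,}
\begin{equation}
V[f]=T^4\big(CK[f]+C'Q[f]\big)+R[f],\qquad |R[f]|\le cT^5,\qquad |R[f]-R[\tilde f]|\le cT^5\av{|X-\tilde X|}.\label{law}
\end{equation}
\emph{If $U$ has a centre of symmetry, then $C'=0$. In one dimension,}
\begin{equation}
C=\frac{\av{(U''')^2}}{\av{e^{U/D}}\av{e^{-U/D}}},\label{C}
\end{equation}
\emph{which is positive unless $U$ is constant. Whenever $C'=0$ and $C>0$, the following hold.}

\emph{(a) $V[f_*]=[1-O(T)]\sup V$. If $V[f_T]/\sup V\to1$ as $T\to0$, then suitable translates of $f_T$ converge weakly to $f_*$. The same holds for the class in Theorem 1(iv).}

\emph{(b) If $a>2b$, there is $T_0>0$ such that, for every $T<T_0$, the translates of $f_*$ are exactly the maximizers of $V$ on $\mathcal W(a,b)$.}
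\medskip

The proof uses the oscillating frame of Ref.~\cite{Reimann} and the corrector method of homogenization \cite{BLP}. Put $\tau=t/T$ and $y=x+TX(\tau)e$. The drift of $y$ is $g(y-TXe)=\bar g+\beta$, where $\bar g$ is its mean over $\tau$. Thus $\bar g=-\nabla\bar U$ with $\bar U=U+O(T^2)$. With $g_k=(e\cdot\nabla)^kg$,
\begin{equation}
\beta=-TXg_1+\tfrac12T^2(X^2-\av{X^2})g_2+O(T^3).\label{beta}
\end{equation}
These bounds hold with any fixed number of $y$-derivatives. Define
\[
\bar{\mathcal L}=D\Delta+\bar g\cdot\nabla,\qquad B=\beta\cdot\nabla,\qquad B_j=(\partial_\tau^{-j}\beta)\cdot\nabla .
\]
Let $\bar\pi$ denote the average with Gibbs weight $e^{-\bar U/D}$. Since $\bar\pi(\bar g)=0$, the equation $\bar{\mathcal L}\bar\chi=0$ has a solution with $\bar\chi-e\cdot y$ periodic. Symbols without bars refer to $U$, and differ from the barred ones by $O(T^2)$.

The drift is uniformly bounded and the noise is nondegenerate. The standard heat-kernel bound and Doeblin's condition therefore give, for the transition operators on the torus,
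\begin{equation}
\|\nabla\mathcal P_{t,t'}w\|_\infty\le c\,(t'-t)^{-1/2}e^{-(t'-t)/c}\|w\|_\infty .\label{mix}
\end{equation}
So the long-time mean $\dav w$ of $\mathbb E\,w(y(t),t/T)$ exists for periodic $w$. It does not depend on the initial state. If $w$ has zero mean in $\tau$, It\^o's formula gives
\begin{equation}
\dav w=-T\dav{(\bar{\mathcal L}+B)\,\partial_\tau^{-1}w}.\label{ito}
\end{equation}
Applying (\ref{ito}) again to the $\bar{\mathcal L}$ term, and using $B=O(T)$, one finds $\dav w=O(T^2\|w\|)$. Here $\|w\|$ bounds a fixed number of $y$-derivatives. If instead $w$ is independent of $\tau$, write $w=\bar\pi(w)+\bar{\mathcal L}\phi$. Then $\dav w=\bar\pi(w)-\dav{B\phi}$, and $B\phi$ has zero mean in $\tau$. Hence, for every $w$,
\begin{equation}
\dav w=\bar\pi(\av w)+O(T^2\|w\|).\label{avg}
\end{equation}
It\^o's formula for $\bar\chi$ gives $V=\dav{B\bar\chi}$. Two uses of (\ref{ito}), followed by (\ref{avg}), give
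\begin{equation}
V=-T\dav{BB_1\bar\chi}+T^2\dav{(\bar{\mathcal L}+B)\bar{\mathcal L}B_2\bar\chi}
=-T\bar\pi(\av{BB_1}\bar\chi)+T^2\bar\pi(\av{B\bar{\mathcal L}B_2}\bar\chi)+O(T^5).\label{V}
\end{equation}
Put $\mathcal D_k=g_k\cdot\nabla$. Since $\av{XY}=0$, $\av{X\partial^{-1}X^2}=-K$ and $\av{X\partial^{-2}X}=-Q$, Eq.~(\ref{beta}) yields
\[
\av{BB_1}=\tfrac12T^3K\,[\mathcal D_1,\mathcal D_2]+O(T^4),\qquad \av{B\bar{\mathcal L}B_2}=-T^2Q\,\mathcal D_1\mathcal L\mathcal D_1+O(T^3).
\]
This proves the expansion in (\ref{law}), with
\begin{equation}
C=-\tfrac12\pi([\mathcal D_1,\mathcal D_2]\chi),\qquad C'=-\pi(\mathcal D_1\mathcal L\mathcal D_1\chi).
\end{equation}
For a symmetric potential $V[-f]=-V[f]$, which forces $C'=0$. In one dimension, $\chi'=e^{U/D}/\av{e^{U/D}}$ and $[\mathcal D_1,\mathcal D_2]=(g'g'''-g''^2)\partial_y$. One integration by parts gives (\ref{C}).

To obtain the last bound in (\ref{law}), note that $R$ is a finite sum of terms of two kinds. The first kind are Taylor remainders of the two explicit terms in (\ref{V}). The second are terms $T^j\dav w$ with $j+n\ge5$, where $w$ contains $n$ factors $\beta$. Each such $w$ is built by differentiation in $y$, integration in $\tau$, and inversion of $\bar{\mathcal L}$.

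Replace $X$ by $\tilde X$, and put $\varepsilon=\av{|X-\tilde X|}$. Then $\beta$ changes by $O(T\varepsilon)$, and the remainder in (\ref{beta}) by $O(T^3\varepsilon)$, in the mean over $\tau$ of any $C^k$ norm in $y$. Also $\bar g$, $\bar\pi$ and $\bar\chi$ change by $O(T^2\varepsilon)$. Since $|\dav w|\le\av{\sup_y|w|}$, these changes contribute $O(T^5\varepsilon)$.

The averaging $\dav\cdot$ itself also changes. Let $m(t)$ be the mean of $w$ in the periodic state for $X$, and put
\[
\Gamma(y,t)=\int_t^\infty\big[\mathcal P_{t,t'}w(\cdot,t'/T)(y)-m(t')\big]\,dt'.
\]
By (\ref{mix}), $|\nabla\Gamma|\le c\|w\|_\infty$. Apply It\^o's formula to $\Gamma$ along the process driven by $\tilde X$. It shows that the change of $\dav w$ is the long-time mean of the difference of the two drifts, dotted with $\nabla\Gamma$. This is $O(T\varepsilon\|w\|_\infty)$, which completes (\ref{law}).

Statement (a) follows from (\ref{law}), compactness, and the uniqueness in Theorem 1.

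For (b), suppose that $V[f]\ge V[f_*]$ with $T$ small, and centre the pulse of $f_*$ at $0$. Put $\delta f=f-f_*$ and $\delta X=X-X_*$. By (a), $\|\delta X\|_\infty$ is small after a translation of $f$. The function $X_*(\tau)-X_*(\tau+1/2)$ changes sign at $\tau=0$. A further small translation therefore gives $X(0)=X(1/2)$, so that $\delta f$ integrates to zero on each half period.

Let $d(\tau)$ be the distance from $\tau$ to the switching time of $f_*$ in the same half period. Integrating $\delta f$ from each end of a half period towards its switching time gives $\av{|\delta X|}\le2\av{d\,|\delta f|}$. Since $r<1/2$, Case A applies, and $\psi$ vanishes only at the two switching times. There $Y=(1-2p)v/6>0$, so these zeros are simple by (\ref{first}). Hence $d\le c|\psi|$. Because $\psi\,\delta f=-|\psi||\delta f|$,
\begin{equation}
K[f]-K_*=\av{\psi\,\delta f}+O\big(\|\delta X\|_\infty\av{|\delta X|}\big)\le-c^{-1}\av{|\delta X|}.
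\end{equation}
With (\ref{law}), this gives $0\le V[f]-V[f_*]\le-T^4(C/c-cT)\av{|\delta X|}$. For small $T$ it follows that $\delta X=0$, and Theorem 2 is proved.

In several dimensions $C$ is analytic in $1/D$, because the equation for $\chi$ is uniquely solvable up to a constant for every real $1/D$. As $D\to\infty$, $C\to\av{|g_2|^2}$, which is positive unless $U$ is constant along $e$. Apart from that trivial case, $C$ is positive at high temperature and vanishes at most at isolated temperatures. Where $C<0$, the conclusions apply to $-f$. For an asymmetric potential, statement (a) applies to the odd part $(V[f]-V[-f])/2$ of the current, from which $Q$ drops out.

Consider next a \emph{spatial} force of period $L$ in one dimension,
\begin{equation}
dx=[\,g(x/L)+F(t)\,]\,dt+\sqrt{2D}\,dW,\qquad g\in\mathcal W(a,b).
\end{equation}
The drive $F$ is any fixed nonzero periodic function with zero mean and bounded variation.

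\medskip\noindent\textbf{Theorem 3.} \emph{As $L\to0$, uniformly in $g$,}
\begin{equation}
V=(L/D)^4\big(\av{F^2}K[g]+\av{F^3}Q[g]\big)+O(L^5).\label{space}
\end{equation}
\emph{If $\av{F^3}=0$, in particular for every drive with shift symmetry, then statement (a) of Theorem 2 holds for $g$, with $L$ in place of $T$ and with the same waveform $f_*$.}
\medskip

Put $y=x/L$, $\theta=Dt/L^2$ and $\delta=L/D$. The density on the unit circle obeys $\rho_\theta=\rho_{yy}-\delta[(g+F)\rho]_y$. The drive now has frequencies $\omega_n=n\Omega$ with $\Omega=O(L^2)$. Let $A$ multiply the mode $e^{iky+i\omega\theta}$ by $-ik/(k^2+i\omega)$ for $k\ne0$, and by $0$ for $k=0$. Its norm in $L^2$ is at most $1/(2\pi)$.

For $\delta\|g+F\|_\infty<2\pi$, the equation $\rho=1+\delta A(g+F)\rho$ is solved by its Neumann series. The $L^2$ energy estimate shows that this periodic solution attracts all others of unit mass. Averaging over space and time,
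\begin{equation}
V=\av{g\rho}=\sum_{n\ge1}\delta^n\av{g\,[A(g+F)]^{n-1}Ag},
\end{equation}
where each operator acts on everything to its right. The terms with $n\ge5$ sum to $O(\delta^5)$.

The terms without $F$ vanish, since there is no current in equilibrium. The terms linear in $F$ vanish, since $\av F=0$. The only other term with $n\le3$ is
\[
\av{gAFAFAg}=\sum_{k\ne0}\sum_n|g_k|^2|F_n|^2\,\frac{i}{k(k^2+i\omega_n)},
\]
where $g_k$ and $F_n$ here denote Fourier coefficients. The summand is odd in $k$, so this term vanishes too.

In the terms with $n=4$, replace $A$ by $\partial_y^{-1}$, one factor at a time from the right. The two multipliers differ by at most $\min(1,|\omega|)$. Each difference acts on a power of $F$ times a function of $y$, and the Fourier coefficients of that power are $O(1/n)$. The error is therefore of order $[\sum_n n^{-2}\min(1,n^2\Omega^2)]^{1/2}=O(L)$.

The term cubic in $F$ becomes $\av{F^3}\av{g\,\partial^{-4}g}=\av{F^3}Q$. The three quadratic terms become $\av{F^2}$ times
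\[
\av{g\,\partial^{-1}(g\,\partial^{-3}g)}+\av{g\,\partial^{-2}(g\,\partial^{-2}g)}+\av{g\,\partial^{-3}(g\,\partial^{-1}g)}=-\tfrac12K+2K-\tfrac12K=K .
\]
This proves (\ref{space}). The last statement of Theorem 3 follows as before.

These results recover the earlier rules and measure how far they are from optimal. For $f=\eta\cos2\pi\tau+(1-\eta)\cos(4\pi\tau+\varphi)$ one finds $K=3\eta^2(1-\eta)\cos\varphi/[16(2\pi)^4]$. The $2:1$ ratio of Ref.~\cite{C10} thus follows from the dynamics, in time and in space, with best phase $\varphi=0$. The dichotomous waveform of Ref.~\cite{CM} is optimal at $r=1/2$, the threshold at which the cycloidal arc is born. Neither is optimal under the two usual normalizations.

At fixed peak-to-peak amplitude, the normalization of Ref.~\cite{C10}, these two waveforms give about $51\%$ and $98\%$ of the largest short-period current. The optimal potential is then a sawtooth, as Lade suggested, with slope ratio $(4+\sqrt7)/3$.

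Under $|f|\le1$ one has $\xi\approx0.225$ and $K_*\approx4.48\times10^{-5}$. The optimal force equals $1$ for $41\%$ of the period and $-1$ for $16\%$ on each side of this pulse. For the remaining $27\%$ it varies smoothly between $-0.43$ and $-0.31$. The two earlier waveforms now give about $40\%$ and $77\%$ of the optimum. The best dichotomous pulse, $p=3/8$ in (\ref{dich}), gives about $82\%$. So the dichotomous structure of the adiabatic optimum \cite{Lade} is lost under fast driving, and the optimal potential under this constraint is not a sawtooth.

The theorems concern overdamped motion at positive temperature and short period, where the current is small. The amplitudes are arbitrary but fixed, and how short the period must be depends on the system. No claim is made for inertial ratchets or for intermediate periods, so there is no conflict with Ref.~\cite{QAC}. Within this regime the ratchet conjecture holds among all bounded waveforms: the optimal force is unique, does not depend on the system, and is the same in time and in space.

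\end{document}
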